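\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\el}{{\underline\ell}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\Bx}{\mathsf B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\parskip=2mm
\parindent=0mm

\title[Large deviations in algebraic sceneries]{Large deviations for commuting toral automorphisms and for random walks in algebraic sceneries}
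\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate of large deviations for the random field generated by a continuous function under a totally irreducible $\Z^d$-action, $d\ge2$, by automorphisms of a torus. For averages over a region of diameter $N$, the speed is $N$ and the rate is an anisotropic one-dimensional Hausdorff content. For sums along a planar random walk, the quenched speed is $n^{1/2}$, with a rate which is a functional of Brownian motion, and the annealed speed is $n^{1/3}$.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Consider an action $(A^\el)_{\el\in\Z^d}$, $d\ge2$, by automorphisms of the torus $\T^m$ with Haar measure $\mu$. A real continuous function $f$ of mean zero generates the stationary field $f\circ A^\el$, which we call an algebraic scenery. Given a {\it weight} $w$, that is, a probability measure on $\Z^d$, we put\footnote{The letters $c,C$ denote positive constants which may change from line to line, and $B(p,r)$ is a Euclidean ball.}
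$$S_wf=\sum_{\el}w(\el)\,f\circ A^\el .$$

On the scale of the central limit theorem, such fields imitate independent ones. Totally ergodic actions are mixing of all orders \cite{SW}, at an exponential rate \cite{GS,BV}. Cohen and Conze \cite{CC17,CC19} proved that the sums along a planar random walk obey the same quenched functional CLT in a regular algebraic scenery as in an iid scenery.

The next question is the size of $\mu(S_wf>t)$ for a fixed $t>0$. Exact rates are known for independent sceneries \cite{AC,GKS} and for certain lacunary sums \cite{AGKPR}. We know of none for commuting automorphisms. The action has zero entropy, so the usual entropy formula for the rate gives no information. Moreover, deviations are produced by the invariant measures other than $\mu$, whose classification is Furstenberg's problem.

We answer the question for totally irreducible actions. The invariant measures enter only through the number
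$$\beta=\max\Big\{\int f\,d\nu:\ \nu\text{ an invariant probability measure}\Big\}.$$
For instance $\beta=f(0)$ if $f$ is maximal at $0$. Let $\lambda_\sigma$ be the $m$ Lyapunov exponents, viewed as linear forms on $\R^d$. For a nonempty compact $E\subset\R^d$, a probability measure $\rho$ on $\R^d$ and $0<a<1$, put
\begin{equation}\label{rate}
W(E)=\sum_\sigma\max_E\lambda_\sigma,\qquad
I_\rho(a)=\inf\Big\{\sum_jW(E_j):\ \rho\Big(\bigcup_jE_j\Big)\ge a\Big\},
\end{equation}
the infimum being over finite families of compact sets. Suppose that the weights $w_N$ satisfy a local regularity condition (Definition \ref{flat}) and converge to $\rho$ after rescaling by $N$. Our main result (Theorem \ref{main}) is that
$$\lim_N\frac1N\log\mu(S_{w_N}f>t)=-I_\rho(t/\beta),\qquad 0<t<\beta .$$
For convex sets and small $t$, the optimal $E$ is a Wulff polytope and the rate is an explicit multiple of $t^{1/d}$.

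The theorem applies to the local times of a centered planar random walk with finite variance. For the sums $S_n^\omega f$ along the walk, $-n^{-1/2}\log\mu(S^\omega_nf>tn)$ converges in law to $I_\rho(t/\beta)$, where $\rho$ is the occupation measure of a Brownian motion (Theorem \ref{quenched}). For bounded steps we also find the annealed rate, at speed $n^{1/3}$ (Theorem \ref{annealed}). Thus the analogy with independent fields fails already for the speed. In a bounded iid scenery the three speeds are $N^d$, at least $n/\log n$, and $n^{1/2}$ \cite{GKS}.

The difficulty lies in the upper bound. Measure rigidity \cite{Ru,EL} shows that a deviation requires many microscopic regions on which the orbit has a short description. These regions could be scattered, and we must prove that they are covered by macroscopic ones. For this we combine the subspace theorem, in the form due to Evertse \cite{Ev} (compare \cite{BV}), with a supermartingale indexed by the scales.

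Some other ideas are borrowed. The functional $W$ appears in the slow entropy formula of \cite{KKR}. Kolmogorov complexity at finite precision is used as in \cite{LL}. The comparison of entropies in different Lyapunov directions is central in \cite{Ru,EL}. The summation over scales is in the spirit of \cite{Do,HS}.

Section \ref{s1} deals with weights and local times. The lower bound is proved in Section \ref{s2}. Complexity is introduced in Section \ref{s3}, and the passage from small to large scales is made in Section \ref{s4}. The main theorem follows in Section \ref{s5}, and the results on random walks in Section \ref{s6}.

\section{\bf Summation sequences and rate function}\label{s1}

\subsection{\bf The action and its cells}

\

Throughout, $\el\mapsto A^\el\in GL(m,\Z)$ is an injective homomorphism on $\Z^d$, $d\ge2$. It is assumed {\it totally irreducible}: no subgroup of finite index preserves a subtorus other than $0$ and $\T^m$. This covers every totally ergodic $\Z^2$-action on $\T^3$, such as the example of \cite{CC19}, because the characteristic polynomial of $A^\el$, $\el\neq0$, then has no rational root.

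The matrices $A^\el$ are units of a number field $\KK$ of degree $m$, and $\Z^m$ can be identified with a lattice of $\KK$ (see \cite[\S2]{EL}). The embeddings $\sigma:\KK\to\mathbb C$ extend to coordinates $z_\sigma$ on $\R^m$, with
$$|(A^\el z)_\sigma|=e^{\lambda_\sigma(\el)}|z_\sigma|.$$
The characters of $\T^m$ are $\exp(2\pi i\sum_\sigma\sigma(\xi)x_\sigma)$, with $\xi$ in another lattice of $\KK$. The forms $\lambda_\sigma$ have sum zero, and by Dirichlet's unit theorem they span the dual of $\R^d$.

Group the nonzero $\lambda_\sigma$ into classes of positively proportional forms. Let $\cS$ be the set of classes and $\chi_i$ the sum of the forms in class $i$. Thus $\lambda_\sigma=\theta_\sigma\chi_i$ for $\sigma\in i$, with $\theta_\sigma>0$. The map $\chi=(\chi_i):\R^d\to\R^\cS$ is injective and $\sum_i\chi_i=0$.

We order $\R^\cS$ coordinatewise and write $\vee$ (the {\it join}) and $\wedge$ for maximum and minimum. The basis vectors are $e_i$, and $\one=\sum e_i$. For $h\in\R^\cS$ put $h_\sigma=\theta_\sigma h_i$ if $\sigma\in i$, and $h_\sigma=0$ if $\lambda_\sigma=0$. The {\it size} of $h$ is
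$$W(h)=\sum_ih_i=\sum_\sigma h_\sigma .$$
A {\it cell} is a vector $h$ with $W(h)\ge0$. It {\it contains} the points of the polytope
$$P(h)=\{p\in\R^d:\chi(p)\le h\}.$$
The number $W(E)$ in (\ref{rate}) is the size of the least cell containing $E$. Note that
\begin{equation}\label{mod}
W(h\vee h')+W(h\wedge h')=W(h)+W(h'),\qquad W(\chi(p)\vee\chi(q))\asymp|p-q| .
\end{equation}

\begin{lem}\label{cont}
The function $I_\rho$ is finite, nondecreasing and continuous on $(0,1)$.
\end{lem}
\begin{proof}
Only continuity needs a proof. Let $a<a'\le a_0<1$ and fix a cube of measure at least $(1+a_0)/2$. Suppose that $a\le\rho(\bigcup E_j)<a'$. Cut the cube into $n^d$ equal cubes. One of them has mass at least $(1-a_0)/(2n^d)$ outside $\bigcup E_j$. Adding it to the family gives $I_\rho(a')\le I_\rho(a)+C/n$ whenever $a'-a\le(1-a_0)/(2n^d)$.
\end{proof}

\subsection{\bf Flat summation sequences}

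\

For a weight $w$ write $\rho_N(w)=\sum w(\el)\delta_{\el/N}$. Given a dyadic grid on $\Z^d$ and $r=2^k\ge1$, let $Q_r(p)$ be the cube of side $r$ which contains $p$. We say that $p$ is {\it $\eps$-flat at scale $r$} if
$$|w(Q_r(p)+re)-w(Q_r(p))|\le\eps\,w(Q_r(p))\quad\text{for all }e\in\Z^d,\ |e|\le1/\eps .$$
Put
$$\cN(w,\eps,R)=\min\sum_{1\le2^k\le R}w\{p:\ p\text{ is not $\eps$-flat at scale }2^k\},$$
the minimum being over the integer translates of the standard grid. We always work with a grid attaining it.

\begin{definition}\label{flat}
A family $(\cW_N)$ of sets of weights, indexed by real numbers $N\to\infty$, is {\it flat} if for every $\eps>0$
$$\lim_{\gamma\to0}\ \limsup_{N}\ \sup_{w\in\cW_N}\cN(w,\eps,\gamma N)=0 .$$
A sequence $(w_N)$ is flat if this holds for $\cW_N=\{w_N\}$.
\end{definition}

If $\Omega$ is a convex body, the uniform weights on $N\Omega\cap\Z^d$ are flat. Indeed the points which are not $\eps$-flat at scale $r$ lie within distance $Cr/\eps$ of the boundary.

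We record two consequences of flatness, both uniform in $w\in\cW_N$. The scale $r=1$ gives
\begin{equation}\label{folner}
\sum_\el|w(\el+e)-w(\el)|\to0\qquad(e\in\Z^d).
\end{equation}
Next, if $p$ is $\eps$-flat at scale $r$ with $\eps=1/(4d)$, then $w(Q_{2r}(p))\ge3w(Q_r(p))$. Given $\eta>0$, choose $\gamma$ small and restrict $w$ to the points which are flat at all scales up to $\gamma N$. As $3>2^{3/2}$, for large $N$ this gives a measure $w'\le w$ with
\begin{equation}\label{frost}
w'(\Z^d)\ge1-\eta,\qquad w'(B(p,r))\le C_\eta(r/N)^{3/2}\quad(p\in\R^d,\ r\ge1).
\end{equation}

\subsection{\bf Local times of a planar random walk}\label{rw}

\

Let $(Z_k)$ be a random walk on $\Z^2$ starting from $0$. We assume that its steps generate $\Z^2$, are centered, and have a finite covariance matrix $\Sigma$. Put $L_n=n^{-1}\sum_{k<n}\delta_{Z_k}$.

\begin{lem}\label{rwflat}
For every $\delta>0$ there is a flat family $(\cW_N)$ of translation invariant sets such that $\PP(L_{\lfloor N^2\rfloor}\in\cW_N)\ge1-\delta$ for all $N\ge1$.
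\end{lem}
\begin{proof}
The characteristic function $\phi$ of a step satisfies
$$c|t|^2\le\mathrm{Re}(1-\phi(t))\le|1-\phi(t)|\le C|t|^2\quad\text{on }[-\pi,\pi]^2.$$
For a square $Q$ of side $r$ we have $|\widehat{1_Q}(t)|\le C\prod_j\min(r,1/|t_j|)$, whence
\begin{equation}\label{four}
\int\min(1,r|t|)\,|\widehat{1_Q}(t)|\,|t|^{-2}dt\le Cr^2 .
\end{equation}
Fix $0<\eps<1$; constants may depend on it. Let $\lambda$ be large, $T=r^2e^\lambda$ and $b=r^2\lambda^{1/4}$. In 1) and 2) the walk starts from an arbitrary $y\in Q$.

1) {\it The walk visits $Q$ more than $b$ times by time $T$, except with probability $C\lambda^{-3/4}$.} Kill the walk with probability $r^{-2}e^{-\lambda/2}$ at each step. Let $G(y)$ be the expected number of visits to $Q$ before it is killed. By Fourier inversion the mean of $G$ on $Q$ is at least $cr^2\lambda$, and by (\ref{four}) its oscillation on $Q$ is at most $Cr^2$. If $\pi_y$ is the probability of more than $b$ visits, the strong Markov property gives $G(y)\le b+\pi_y\max_QG$. So $1-\pi_y\le C\lambda^{-3/4}$. Finally, the walk survives until time $T$ with probability at most $Ce^{-\lambda/2}$.

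2) {\it Neighbouring squares receive almost equal numbers of visits.} Let $Q'=Q+re$, $0<|e|\le1/\eps$. Let $U_j,U'_j$ count the visits to $Q,Q'$ before time $j$. By (\ref{four}), the Poisson equation with right side $1_Q-1_{Q'}$ has a solution $g$ with $|g|\le Cr^2$. So $U_j-U_j'+g(Z_j)-g(y)$ is a martingale.

Sample it at the times when $U_j+U'_j$ first equals $sr^2$, $s=1,2,\dots$; these are finite by recurrence. The increments are bounded by $Cr^2$. Azuma's inequality, summed over $s$, shows that with probability at least $1-C\exp(-c\lambda^{1/4})$
$$|U_j-U'_j|\le\frac\eps{10}(U_j+U'_j+b)\quad\text{for all }j .$$

3) Let $n=\lfloor N^2\rfloor$. Translate the grid by an independent vector, uniform in a dyadic square of side at least $N$. Fix $i<n$ and $r=2^k\le N$, and put $T=\max(1,\min(i,n-1-i))$. Given the position of $Z_i$ in its square, the paths after and before time $i$ are independent walks. Both fail 1) with probability at most $C\lambda^{-3/2}$. If one of them satisfies 1) and both satisfy 2) for every $e$, then $Z_i$ is $\eps$-flat for $L_n$ at scale $r$. Therefore
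$$\PP(Z_i\text{ is not $\eps$-flat at scale }2^k)\le C\big(1+\log^+(T/4^k)\big)^{-3/2}.$$
The sum over $2^k\le\gamma N$ is at most $C(\log1/\gamma)^{-1/2}$ if $T\ge\gamma N^2$, and at most $C(1+\log(N^2/T))$ otherwise. Averaging over $i$ gives
$$\lim_{\gamma\to0}\limsup_N\E\,\cN(L_n,\eps,\gamma N)=0 .$$
Choose $\gamma_j$ and $N_j$ with $\PP(\cN(L_n,1/j,\gamma_jN)>1/j)\le\delta2^{-j}$ for $N\ge N_j$. Define $\cW_N$ by requiring $\cN(w,1/j,\gamma_jN)\le1/j$ for all $j$ with $N_j\le N$.
\end{proof}

\section{\bf Independence of cells and the lower bound}\label{s2}

We use the following consequence of Schmidt's subspace theorem.

\begin{thm}[Evertse \cite{Ev}; see {\cite[Theorem 6.1.1]{EG}}]\label{evertse}
Let $\eta>0$ and $M\ge2$. If algebraic integers $\xi_1,\dots,\xi_M$ of $\KK$ have sum zero and no nonempty proper subsum vanishes, then
$$\prod_\sigma\max_j|\sigma(\xi_j)|\le C(\KK,M,\eta)\prod_j|\mathrm{Norm}(\xi_j)|^{1+\eta}.$$
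\end{thm}

A finite family of cells $(h^j)$ is {\it $\kappa$-free} if every subfamily $J$ with at least two members satisfies
$$W\Big(\bigvee_{j\in J}h^j\Big)\ge\sum_{j\in J}W(h^j)+\kappa .$$
A {\it $\kappa$-circuit} is a minimal family which is not $\kappa$-free.

\begin{lem}\label{norel}
Given $M$ and $C\ge1$, the following holds for $\kappa$ large. Let $(h^j)$ be a $\kappa$-free family of at most $M$ cells of size at most $M\kappa$. If characters $\xi_j$ have sum zero and $|\sigma(\xi_j)|\le Ce^{h^j_\sigma}$ for all $j,\sigma$, then every $\xi_j$ is zero.
\end{lem}
\begin{proof}
After multiplication by a fixed integer the $\xi_j$ are algebraic integers. If they are not all zero, take a minimal nonempty set $J$ of nonzero terms with sum zero. The numbers $a_{j\sigma}=h^j_\sigma+\log C-\log|\sigma(\xi_j)|$ are nonnegative. By Theorem \ref{evertse},
\begin{align*}
W\Big(\bigvee_Jh^j\Big)&\le\sum_\sigma\max_J\log|\sigma(\xi_j)|+\sum_{j\in J,\sigma}a_{j\sigma}\\
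&\le\sum_JW(h^j)+\eta\sum_J\log|\mathrm{Norm}(\xi_j)|+O(1)\le(1+\eta)\sum_JW(h^j)+O(1).
\end{align*}
With $\eta=1/(2M^2)$ this contradicts freeness.
\end{proof}

For a cell $h$ let
$$\Bx(h)=\{z\in\R^m:\ |z_\sigma|\le e^{-h_\sigma}\text{ for all }\sigma\}.$$
Its volume is a constant times $e^{-W(h)}$. The norms of the nonzero elements of $\Z^m\subset\KK$ are bounded below, and $W(h)\ge0$. Hence
\begin{equation}\label{lattice}
\text{every translate of $C\,\Bx(h)$ contains $O_C(1)$ points of $\Z^m$.}
\end{equation}
In particular the image of $\Bx(h)$ in $\T^m$, denoted in the same way, has measure $\asymp e^{-W(h)}$.

Let $\psi\ge0$ be a Schwartz function on $\R^m$ with integral one and compactly supported Fourier transform. Let $\Lambda_h$ be the linear map which multiplies $z_\sigma$ by $e^{h_\sigma}$, and put
$$\psi_h(x)=e^{W(h)}\sum_{z\in\Z^m}\psi(\Lambda_h(x+z)).$$
This is a probability density on $\T^m$, bounded by $Ce^{W(h)}$ because of (\ref{lattice}). Its frequencies satisfy $|\sigma(\xi)|\le Ce^{h_\sigma}$. So, under the hypotheses of Lemma \ref{norel}, for any points $x_j$,
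\begin{equation}\label{prod}
\int\prod_j\psi_{h^j}(x-x_j)\,d\mu(x)=1 .
\end{equation}

\begin{prop}\label{lower}
If $\rho_N(w_N)\to\rho$ weakly and $0<t<\beta$, then
$$\liminf_NN^{-1}\log\mu(S_{w_N}f>t)\ge-I_\rho(t/\beta).$$
\end{prop}
\begin{proof}
Fix $a\in(t/\beta,1)$ and a small $\delta>0$. Choose finitely many cells with $\sum W(h^j)\le I_\rho(a)+\delta$ such that $P=\bigcup P(h^j)$ has $\rho(P)\ge a$. We may arrange that the hyperplanes $\{\chi_i=h^j_i\}$ are $\rho$-null.

Whenever a subfamily with at least two members has $W(\bigvee_Jh^j)\le\sum_JW(h^j)$, replace it by its join. In the end the family is $c$-free for some $c>0$, and by (\ref{mod}) the $P(h^j)$ are disjoint. Choose a compact set $\Gamma$ disjoint from $P$ with $w_N(N(P\cup\Gamma))\ge1-\delta$ for large $N$. After decreasing $c$, the family remains $c$-free when a cell $\chi(p)$, $p\in\Gamma$, is added.

Integrating against an invariant measure which attains $\beta$, we find points $x_j$ with
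$$\sum_{\el\in NP(h^j)}w_N(\el)f(A^\el x_j)\ge\beta\,w_N(NP(h^j)).$$
Let $g$ be a real trigonometric polynomial of mean zero with $\|f-g\|_\infty\le\delta$. Let $\Psi(x)=\prod_j\psi_{Nh^j}(x-x_j)$, which is a probability density by (\ref{prod}).

If $\el\in N\Gamma$, Lemma \ref{norel} gives $\int g\circ A^\el\,\Psi\,d\mu=0$. If $\el\in NP(h^j)$, the frequencies of $g\circ A^\el$ obey the same bounds as those of $\psi_{Nh^j}$. The same lemma then allows us to drop the other factors of $\Psi$:
$$\int g\circ A^\el\,\Psi\,d\mu=\int g\big(A^\el x_j+A^\el\Lambda_{Nh^j}^{-1}z\big)\psi(z)\,dz .$$
Here $A^\el\Lambda_{Nh^j}^{-1}$ expands no coordinate. So the integral is at least $g(A^\el x_j)-\delta$ if $\psi$ has been chosen concentrated enough near $0$.

Altogether $\int S_{w_N}f\,\Psi\,d\mu\ge\beta a-C\delta$ for large $N$, and this exceeds $t$ if $\delta$ is small. As $f$ is bounded, the set $\{S_{w_N}f>t\}$ has $\Psi\mu$-measure bounded below. Since $\Psi\le C\exp(N\sum W(h^j))$, its Haar measure is at least $c\exp(-N(I_\rho(a)+\delta))$. Lemma \ref{cont} concludes the proof.
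\end{proof}

\section{\bf Complexity of a point}\label{s3}

\subsection{\bf The deficiency function}

\

For each cell $h\in\Z^\cS$ choose a maximal family of disjoint translates $y+\Bx(h)$ in $\T^m$. Then choose a Borel partition $\cP_h$ with numbered atoms, each lying between one of the sets $y+\Bx(h)$ and $y+2\Bx(h)$. It has $O(e^{W(h)})$ atoms, and the following hold.

(a) {\it If $h\le h'$, an atom of $\cP_{h'}$ meets $O(1)$ atoms of $\cP_h$, and an atom of $\cP_h$ meets $O(e^{W(h')-W(h)})$ atoms of $\cP_{h'}$.} This follows by comparing measures.

(b) {\it If $h\wedge h'$ is a cell, the intersection of an atom of $\cP_h$ and an atom of $\cP_{h'}$ meets $O(1)$ atoms of $\cP_{h\vee h'}$.} Indeed, fix $y_0$ in the intersection. For any other point $y$ of it, $y-y_0$ has lifts $z\in4\Bx(h)$ and $z'\in4\Bx(h')$. By (\ref{lattice}), $z-z'\in\Z^m\cap8\Bx(h\wedge h')$ takes $O(1)$ values. Two points giving the same value differ by an element of $8\Bx(h)\cap8\Bx(h')=8\Bx(h\vee h')$.

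(c) {\it If $(h^j)$ is as in Lemma \ref{norel} and $h=\bigvee h^j$, an intersection of atoms of the $\cP_{h^j}$ meets $O(e^{W(h)-\sum W(h^j)})$ atoms of $\cP_h$.} Indeed these atoms lie in a set $\bigcap(y_j+6\Bx(h^j))$. This set has measure $O(e^{-\sum W(h^j)})$, by (\ref{prod}) with $\psi>0$ on $6\Bx(0)$.

Let $K(y|z)$ be conditional prefix complexity, multiplied by $\log2$. We take it relative to a fixed oracle which records which finite families of atoms have a common point, as well as the tables used in Lemma \ref{rigid}. These are countably many data, independent of the point under study.

We need three standard facts \cite{LV}. At most $e^s$ objects satisfy $K(y|z)\le s$. If $y$ belongs to a list of $n$ objects computable from $z$, then $K(y|z)\le\log n+O(\log\log(n+2))$. Finally,
$$K(y,y'|z)=K(y|z)+K(y'|y,z)+O(\log(K(y,y'|z)+2)).$$

For $x\in\T^m$ and an integer cell $h$, let $\cP_h(x)$ be the number of the atom containing $x$. Put
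$$H(h)=H_x(h)=K(\cP_h(x)\,|\,h),\qquad D(h)=D_x(h)=W(h)-H_x(h).$$
For a real cell we round the coordinates up in the definition of $H$. Thus $D_x(h)$ measures how atypical the orbit of $x$ is on $P(h)$. The first fact gives
\begin{equation}\label{tail}
\mu\{x:D_x(h)\ge s\}\le Ce^{-s}.
\end{equation}

\begin{lem}\label{D}
The following inequalities hold up to errors $O(\log(r+2))$, uniformly in $x$, where $r$ is the size of the join of the cells involved.

{\rm(D1)} $0\le D(h)\le W(h)$, and $0\le D(h')-D(h)\le W(h')-W(h)$ if $h\le h'$.

{\rm(D2)} $D(h\vee h')+D(h\wedge h')\ge D(h)+D(h')$ if $h\wedge h'$ is a cell.

{\rm(D3)} $D(\bigvee h^j)\ge\sum D(h^j)$ for a $\kappa$-free family of at most $M$ cells of size at most $M\kappa$, if $\kappa\ge\kappa_0(M)$. Here the error depends on $M$.
\end{lem}
\begin{proof}
The cells lie within distance $O(r+1)$ of each other. So conditioning on all of them, instead of one, costs $O(\log(r+2))$. Now (D1) follows from (a) and (D3) from (c). By (a), (b) and the chain rule we have, up to the same error,
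\begin{align*}
H(h\vee h')-H(h)&=K(\cP_{h'}(x)|\cP_h(x),h)\\
&\le K(\cP_{h'}(x)|\cP_{h\wedge h'}(x),h)=H(h')-H(h\wedge h').
\end{align*}
With (\ref{mod}), this is (D2).
\end{proof}

\begin{lem}\label{merge}
Given $M$, if $\kappa$ is large, every $\kappa$-circuit of at most $M$ cells of size at most $M\kappa$ satisfies $H(\bigvee h^j)\le2\sum H(h^j)+2\kappa$.
\end{lem}
\begin{proof}
Lower one coordinate of $h^1$ continuously. None of the differences $W(\bigvee_Jh^j)-\sum_JW(h^j)$ decreases. Stop when the difference for the whole family reaches $\kappa$, or when the first cell has size zero. Let $g$ be the join at that moment.

Apply (D3) to the whole family in the first case, and to $(h^j)_{j\ge2}$ in the second. In both cases $H(g)\le\sum H(h^j)+\kappa+O(\log\kappa)$. Since $g\wedge h^1$ is a cell, (D2) gives $H(g\vee h^1)\le H(g)+H(h^1)+O(\log\kappa)$.
\end{proof}

\subsection{\bf Measure rigidity and simple cells}

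\

A cell is {\it $\Delta$-simple} (for $x$) if $H_x(h)\le\Delta W(h)$.

\begin{thm}[Einsiedler, Lindenstrauss {\cite[Theorem 1.2]{EL}}]\label{EL}
Under our assumptions, an ergodic invariant probability measure either equals $\mu$ or has zero entropy for every $A^\el$.
\end{thm}

\begin{lem}\label{rigid}
Given $\eta,\Delta,r_0>0$, there are $\eps,r_1>0$ with the following property. If $\sum_\el|w(\el+e)-w(\el)|\le\eps$ for the unit vectors $e\in\Z^d$, then for every $x$
$$S_wf(x)\le\eta+\beta\,w\{\el:\ \el\text{ lies in a $\Delta$-simple cell of size in }[r_0,r_1]\}.$$
\end{lem}
\begin{proof}
1) Fix $u\in\Z^d\setminus\{0\}$ and put $W_u=W(\chi(u)^+)>0$. Fix a finite Borel partition of $\T^m$ into sets of diameter less than a small $\delta_0$. We say that $y$ follows the word $(F_0,\dots,F_n)$ of such sets if $\mathrm{dist}(A^{ju}y,F_j)<\delta_0$ for all $j$.

Suppose that two points follow the same word, and let $z$ be the small lift of their difference. By induction $A^{ju}z$ is small for $j\le n$, so $z\in\Bx(n\chi(u)^+)$. Hence the $x$ such that $A^\el x$ follows a given word lie in a translate of $\Bx(h)$, where $h=\chi(\el)+n\chi(u)^+$. They meet $O(1)$ atoms of $\cP_{\lceil h\rceil}$. Moreover $\lceil h\rceil$ and $n$ determine $\el$ up to $O(1)$ choices. We include the corresponding tables in the oracle.

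Let $O_n$ be the open set of points following some word $(F_0,\dots,F_n)$ of complexity at most $\Delta nW_u/2$. If $A^\el x\in O_n$, then $H_x(h)\le\Delta W(h)/2+O(\log n)$. So there is $n_0$ such that, for $n\ge n_0$, this cell is $\Delta$-simple and has size at least $r_0$. It contains $\el$.

2) Suppose that the lemma fails for $\eps\to0$, $r_1\to\infty$. The corresponding measures $\sum w(\el)\delta_{A^\el x}$ have an invariant limit point $\nu$. As the $O_n$ are open, $\int f\,d\nu\ge\eta+\beta\nu(O)$, where $O=\bigcup_{n\ge n_0}O_n$.

By Theorem \ref{EL}, $\nu=c\mu+(1-c)\nu_0$, where $\nu_0$ is invariant and has zero entropy for $A^u$. Brudno's theorem \cite{Br} states that the complexity per letter of a typical sequence of an ergodic finite-valued process tends to its entropy. Applied to the $A^u$-ergodic components of $\nu_0$, it gives $\nu_0(O)=1$. Thus $\int f\,d\nu\le(1-c)\beta\le\beta\nu(O)$, a contradiction.
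\end{proof}

\section{\bf From small scales to large scales}\label{s4}

In this section $x$ is fixed, and no constant depends on $x$ or on the weight $w$. Put
$$Y_k(p)=\sup\{D(h)/W(h):\ h\ge\chi(p),\ 2^k\le W(h)\le2^{k+1}\}.$$
We show that, for most $p$, a value of $Y_k(p)$ near $1$ at a small scale forces such a value at a large scale. There are two ingredients. The deviations of $D$ from linearity are summable over the scales, and the running maximum of $Y_k$ rarely jumps.

\subsection{\bf Local linearity}

\

We write $\langle\,\cdot\,\rangle_B$ for the Lebesgue average over $q\in B$. For $r\ge1$ put
$$\alpha(p,r)=\frac{\log2r}r+\min_{0\le s\le1}\ \sup_{y\in[0,r]^\cS}\frac1r\big\langle|D(\chi(q)+y)-sW(y)|\big\rangle_{B(p,r)},$$
and let $s(p,r)$ be a minimizer. The function $\alpha$ is bounded. If $B(p',r')\subset B(p,r)$ and $r\le2r'$, then clearly
\begin{equation}\label{nest}
\alpha(p',r')+|s(p',r')-s(p,r)|\le C\alpha(p,r).
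\end{equation}
By (D1), $D$ is Lipschitz up to logarithmic errors. Hence for all $q\in B(p,r)$ and $y\in[0,r]^\cS$,
\begin{equation}\label{sup}
|D(\chi(q)+y)-s(p,r)W(y)|\le Cr\,\alpha(p,r)^{1/(d+1)}.
\end{equation}

Fix a finite set $\cU\subset\R^d$ such that $|\chi_i(u)|\ge1$ for all $i$ and $u\in\cU$, and such that any two distinct $\chi_i$ take opposite signs at some $u\in\cU$. This is possible because no two of them are positively proportional. Put
$$d_u(q,R)=D(\chi(q)+R|\chi(u)|)-D(\chi(q)+R\chi(u)^+)-D(\chi(q)+R\chi(u)^-),$$
where $|\chi(u)|=\chi(u)^++\chi(u)^-$. The three cells are the least ones containing the segment $[q-Ru,q+Ru]$ and its two halves. By (D2), $d_u(q,R)\ge-C\log2R$.

\begin{lem}\label{linear}
There are $C_0,C$ such that, for $R\ge C_0r$,
$$r\,\alpha(p,r)\le C\log2R+C\sum_{u\in\cU}\langle|d_u(q,R)|\rangle_{B(p,C_0r)}.$$
\end{lem}
\begin{proof}
Put $\Gamma(q)=\log2R+\sum_u|d_u(q,R)|$, and let $\bar\Gamma$ be its average on $B(p,C_0r)$. Write $f_i(q,l)=D(\chi(q)+le_i)$. All points used below are within distance $O(r)$ of $p$, and $C_0$ is taken large accordingly.

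1) {\it Splitting.} For $y,y'\ge0$ with disjoint supports consider
$$D(\chi(q)+y+y')-D(\chi(q)+y)-D(\chi(q)+y').$$
By (D2), up to logarithmic errors this is nonnegative and nondecreasing in $y$ and $y'$. So a vector of $[0,R]^\cS$ can be split according to the signs of $\chi(u)$ at a cost $O(\Gamma(q))$. Doing so for each $u\in\cU$ in turn, we get
\begin{equation}\label{split}
D(\chi(q)+y)=\sum_if_i(q,y_i)+O(\Gamma(q)),\qquad y\in[0,R]^\cS .
\end{equation}

2) {\it Increments.} Suppose that $h\le\chi(q)+R\one$ and $h_i=\chi_i(q)+l+l'$, with $l\ge0$ and $0\le l'\le W(h)$. Apply (D2) to $h$ and $g=\chi(q)+R(\one-e_i)+le_i$. Here $h\wedge g=h-l'e_i$ and $h\vee g=g+l'e_i$. By (\ref{split}),
\begin{equation}\label{incr}
D(h)-D(h-l'e_i)\le f_i(q,l+l')-f_i(q,l)+O(\Gamma(q)).
\end{equation}
In particular $D(h)\le f_i(q,W(h))+O(\Gamma(q))$ when $h_i=\chi_i(q)+W(h)$.

3) {\it Independence of $i$ and $q$.} Let $0\le l\le r$, let $i,i'\in\cS$, and let $q,q'$ lie in $B'=B(p,C_1r)$, with $C_1$ a fixed large constant. As $d\ge2$, some $\chi_j$ is not collinear with $\chi_i$. Complete $\chi_i,\chi_j$ to a system of coordinates. Define $q''$ by
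$$\chi_j(q'')+l=(\chi(q')+le_{i'})_j,\qquad\chi_i(q'')=\chi_i(q)+l,$$
its other coordinates being those of $q$. Two applications of 2) give
$$f_{i'}(q',l)\le f_j(q'',l)+O(\Gamma(q''))\le f_i(q,l)+O(\Gamma(q)+\Gamma(q'')).$$
If $q,q'$ are independent and uniform in $B'$, then $q''$ has density $O(r^{-d})$. By symmetry the mean of $|f_{i'}(q',l)-f_i(q,l)|$ is $O(\bar\Gamma)$. So, with $F(l)=\langle f_{i_0}(q,l)\rangle_{B'}$ for a fixed $i_0$,
$$\langle|f_i(q,l)-F(l)|\rangle_{B'}=O(\bar\Gamma)\quad\text{for all }i .$$

4) {\it Linearity.} Let $l+l'\le r$ and $q'=q+lv$, where $v$ is a fixed vector with $\chi_i(v)=1$. Apply (\ref{incr}) at $q$ to $h=\chi(q')+l'e_i$. Apply it also at $q'$, with $l$ replaced by $0$, to $h=\chi(q)+(l+l')e_i$. Together these give
$$f_i(q,l+l')-f_i(q,l)-f_i(q',l')=O(\Gamma(q)+\Gamma(q')).$$
Averaging over $q\in B(p,r)$ yields $F(l+l')=F(l)+F(l')+O(\bar\Gamma)$.

Put $G(l)=F(l)-lF(r)/r$. Up to $O(\bar\Gamma)$ we have $G(l)=G(2l)/2$ for $l\le r/2$, and $G(l)=-G(r-l)$. Hence $\sup|G|\le\frac12\sup|G|+O(\bar\Gamma)$. The lemma follows from (\ref{split}), with $s$ the point of $[0,1]$ nearest to $F(r)/r$.
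\end{proof}

\subsection{\bf A supermartingale with bounded variation}

\

Fix an integer $k_1$ and $u\in\cU$, and complete $u$ to a basis of $\R^d$. The {\it tiles of level $k\le k_1$} are the half-open parallelepipeds of the lattice generated by $2^k$ times this basis, translated by a random vector $z$. This vector is uniform in a fundamental domain of level $k_1$. A tile has $2^d$ children.

For a tile $Q$ of level $k$, let $X(Q)$ be the mean of $D(h)/W(h)$ over the cells $h=\chi(q)\vee\chi(q+2^ku)$, where $[q,q+2^ku]$ runs over the segments crossing $Q$. From now on $p$ is a random point with law $w$, independent of $z$, and $Q_k$ is its tile of level $k$. Put
$$X_k=X(Q_k),\qquad V_k=\max_{Q'}|X(Q')-X_k|,\qquad c_k=X_k-2^{-d}\sum_{Q'}X(Q'),$$
where $Q'$ runs over the children of $Q_k$. Time runs as $k$ decreases, with the filtration generated by $(z,Q_k)$. The drift $c_k$ is the mean of $d_u(q,2^{k-1})/(2^kW(\chi(u)^+))$ over the midpoints $q$ of the segments. In particular $c_k\ge-Ck2^{-k}$.

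A tile is {\it $\vartheta$-balanced} if each child carries a fraction of its mass between $2^{-d}(1-\vartheta)$ and $2^{-d}(1+\vartheta)$. Given $\vartheta$, there are $j$ and $\eps$ such that $Q_k$ is $\vartheta$-balanced whenever $p$ is $\eps$-flat at scale $2^{k-j}$. To see this, approximate the children by dyadic cubes. Thus
\begin{equation}\label{bal}
\sum_{j\le k\le k_1}\PP(Q_k\text{ is not $\vartheta$-balanced})\le\cN(w,\eps,2^{k_1}).
\end{equation}

\begin{lem}\label{carleson}
There are $\eps_0,C$ such that $\cN(w,\eps_0,2^{k_1})\le1$ implies
$$\sum_{0\le k\le k_1}\E\,\alpha(p,2^k)\le C,\qquad\sum_{1\le k\le k_1}\E V_k\le C .$$
\end{lem}
\begin{proof}
Fix $p$ and average over $z$. The midpoint of a random segment of $Q_k$ has density at least $c2^{-kd}$ on $B(p,c2^k)$. The initial point of a random segment of $Q_k$, or of a child, has density at most $C2^{-kd}$ and lies in $B(p,C2^k)$. By Lemma \ref{linear} and the definition of $\alpha$, there is a fixed $j_0$ such that
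$$\E\,\alpha(p,2^{k-j_0})\le C\sum_{u\in\cU}\E c_k+Ck2^{-k},\qquad\E V_k\le C\,\E\,\alpha(p,2^{k+j_0}).$$
On a $\vartheta$-balanced tile,
$$\E(X_{k-1}\,|\,z,Q_k)=X_k-c_k+O(\vartheta V_k).$$
As $X_k$ is bounded, summation and (\ref{bal}) give $\sum\E c_k\le C_\vartheta+C\vartheta\sum\E V_k$. So the first sum in the statement is at most $C_\vartheta$ plus $C\vartheta$ times itself. Taking $\vartheta$ small bounds it, and the second bound follows.
\end{proof}

\subsection{\bf Jumps are rare}

\

We say that $k$ is an {\it $(\eta,b)$-jump} for $p$ if $Y_k(p)>\eta+\max_{k<j\le k+b}Y_j(p)$.

\begin{lem}\label{jumps}
Let $0<\eta<1$. For each large $b$ there are $\eps,k_0$ with the following property. If $\cN(w,\eps,2^{k_1})\le\eps$, the expected number of $(\eta,b)$-jumps in $[k_0,k_1]$ is at most $C_\eta b2^{-b/2}$.
\end{lem}
\begin{proof}
Let $l=2^k$, $L=c_12^b$ and $R=Ll$, where $c_1$ is a small fixed power of $2$. Since $k_0$ is large in terms of $\eta$ and $b$, all logarithmic errors are $o(l)$.

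Consider a dyadic cube $Q$ of side $R$ and center $p_0$. Let $\mathcal J$ be the set of its lattice points for which $k$ is a jump. For $p\in\mathcal J$ choose a cell $h(p)\ge\chi(p)$ with
$$l\le W(h(p))\le2l,\qquad D(h(p))\ge(Y_k(p)-\eta/4)W(h(p)).$$
Let $n$ be the number of dyadic cubes of side $l$ which meet $\mathcal J$. We bound $n$ in two ways.

1) {\it We have $n\le C_\eta L$.} Take a $(Cl/\eta)$-separated subset of $\mathcal J$ with at least $c_\eta n$ points. Any join of two or more of its cells has size between $100l/\eta$ and $CR\le2^bl$. In particular an $l$-free subfamily has at most $CL$ members. So it suffices to exclude an $l$-circuit.

Let $g$ be the join of such a circuit and $p$ its point with the least $Y_k(p)$. Removing one member leaves an $l$-free family of total size at least $W(g)-3l$. By (D3),
$$D(g)\ge(Y_k(p)-\eta/4)(W(g)-3l)-o(l)\ge(Y_k(p)-\eta/2)W(g).$$
Since $g$ contains $p$, this contradicts $p\in\mathcal J$.

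2) Let $\tau\le\eta/100$ be a power of $2$ and $R'=C_2R$, where $C_2$ is a large fixed power of $2$. Put
$$\Theta=\sum_{\tau l\le2^j\le2R'}\langle\alpha(q,2^j)\rangle_{B(p_0,R')}.$$
Let $n_i$ be the number of intervals $[jl,(j+1)l)$ which meet $\chi_i(\mathcal J)$. {\it We claim that $n_i\le C_\eta L\Theta$.}

Put $s=s(p_0,R')$. Applying (\ref{nest}) from scale to scale gives $\alpha(p_0,R')\le C\Theta$ and
\begin{equation}\label{small}
\Big\langle\Big|\frac{D(\chi(q)+\tau le_i)}{\tau l}-s\Big|\Big\rangle_{B(p_0,R'/2)}\le C\Theta .
\end{equation}
Some cell $\chi(q)+CR\one$ with $q\in Q$ contains $Q$ and has $D/W\ge s-C\Theta$. So $Y_k(p)\ge s+\eta-C\Theta$ on $\mathcal J$. If $C\Theta>\eta/4$, the claim follows from $n_i\le CL$. Otherwise
\begin{equation}\label{high}
D(h(p))\ge(s+\eta/2)W(h(p)),\qquad p\in\mathcal J .
\end{equation}

Let $v$ be the vector orthogonal to $\ker\chi_i$ with $\chi_i(v)=1$. Take large fixed constants $C_3\ll C_4\ll C_2$ and a point $q_0\in B(p_0-C_3Rv,R)$. Put $t_0=\chi_i(q_0)$, $t_1=t_0+2C_3R$ and
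$$G(t)=D\big(\chi(q_0)+C_4R(\one-e_i)+(t-t_0)e_i\big),\qquad g(t)=\frac{G(t+\tau l)-G(t)}{\tau l}-s .$$
The interval $[t_0,t_1]$ contains the $3l$-neighbourhood of $\chi_i(Q)$. By (D1), for any subinterval $[t,t']$,
\begin{equation}\label{intg}
\Big|\int_t^{t'}g-\big(G(t')-G(t)-s(t'-t)\big)\Big|\le\tau l+o(l).
\end{equation}
By the definition of $\alpha(p_0,R')$, we can choose $q_0$ so that $G(t_1)-G(t_0)\le s(t_1-t_0)+CR\Theta$.

Let $h$ be a cell with $h_i-W(h)\in[t_0,t_1]$, whose other coordinates are at most those in the definition of $G$. Then (D2) gives
\begin{equation}\label{under}
D(h)\le G(h_i)-G(h_i-W(h))+O(\log R).
\end{equation}
Apply this first to $h=\chi(q)+\tau le_i$, for $q$ in the cylinder of radius $R$ around $p_0+\R v$ with $t_0\le\chi_i(q)\le t_1$. By (\ref{small}) we get $\int_{t_0}^{t_1}g^-\le CR\Theta+o(l)$. With (\ref{intg}), it follows that
$$\int_{t_0}^{t_1}g^+\le CR\Theta+\tau l+o(l).$$

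Now apply (\ref{under}) to $h=h(p)$. By (\ref{high}) and (\ref{intg}), the integral of $g$ over $[h_i-W(h),h_i]$ is at least $\eta l/4$. This interval lies within $2l$ of $\chi_i(p)$, so at least $n_i/6$ such intervals are disjoint. Hence
$$n_i\,\eta l/24\le CR\Theta+\tau l+o(l).$$
If $n_i\ge1$, the last two terms are absorbed by the left side. This proves the claim.

3) Using $d$ linearly independent forms $\chi_i$, we get $n\le C_\eta(L\Theta)^d$. Together with 1),
$$\frac n{L^d}=\frac{n^{1/d}\,n^{1-1/d}}{L^d}\le C_\eta\Theta L^{2-1/d-d}\le C_\eta\Theta L^{-1/2}.$$
Let $r$ be the largest dyadic scale whose cubes have diameter at most $\tau l$. Suppose that $Q$ contains a point which is $\eps$-flat at scale $r$, with $\eps$ small in terms of $\eta,b$. Then all dyadic cubes of side $r$ meeting $B(p_0,2R')$ have comparable masses. By (\ref{nest}),
$$w(\mathcal J)\le Cw(Q)\frac n{L^d}\le C_\eta L^{-1/2}\sum_{\tau l\le2^j\le2R'}\int_{B(p_0,2R')}\alpha(p,2^{j+1})\,dw(p).$$
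Sum over these cubes $Q$ and over $k$. The balls of a given scale have bounded overlap, and each $j$ occurs for $O_\eta(b)$ values of $k$. By Lemma \ref{carleson}, the terms with $j<k_1$ contribute at most $C_\eta b2^{-b/2}$. The remaining cubes $Q$ have total mass at most $\eps$.

For the $O(b)$ values $j\ge k_1$, note that $\eps$-flatness at one scale implies $\eps_0$-flatness at the next $b+O(1)$ scales if $\eps$ is small. So Lemma \ref{carleson} applies with $k_1+b+O(1)$ in place of $k_1$, and covers these terms too.
\end{proof}

\subsection{\bf Propagation}

\begin{prop}\label{propag}
For every $\Delta\in(0,1/3)$ there are $b,k_0,\eps$ such that, if $k_1\ge k_0$ and $\cN(w,\eps,2^{k_1})\le\eps$, then
$$w\Big\{p:\ \max_{k_0\le k\le k_1}Y_k(p)\ge1-\Delta,\ \max_{k_1<k\le k_1+b}Y_k(p)\le1-3\Delta\Big\}\le\Delta .$$
\end{prop}
\begin{proof}
Call this event $\mathcal B$. Fix one $u\in\cU$. We take $\vartheta\le1/2$ small in terms of $\Delta$, and then $\delta\le\Delta/3$ small in terms of $\vartheta$.

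1) {\it Regular levels.} A level $k$ is regular if $|Y_k(q)-X_k|\le\delta/8$ for all $q\in Q_k$. This depends only on the tile. By (\ref{sup}), it holds as soon as $\alpha(p,2^{k+j_0})$ is small in terms of $\delta$. So, by Lemma \ref{carleson}, the expected number of irregular levels is at most $C_\delta$.

Choose $n_0\ge4C_\delta/\Delta$ and put $\eta=\delta/(8n_0+8)$. Let $\mathcal G$ be the event that $[k_0,k_1]$ contains at most $n_0$ irregular levels and no $(\eta,b)$-jump. By Lemma \ref{jumps} we can choose $b$, and then $\eps,k_0$, so that $\PP(\mathcal G)\ge1-\Delta/2$.

2) {\it Passage times.} Put $a_j=1-3\Delta+j\delta$ for $1\le j\le J=\lceil\Delta/\delta\rceil+1$. Let $T_j$ be the largest regular $k\in[k_0,k_1]$ with $X_k\ge a_j$, if there is one. These are stopping times. We claim that on $\mathcal B\cap\mathcal G$
\begin{equation}\label{passage}
\text{all the $T_j$ exist and }X_{T_j}<a_j+\delta/2 .
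\end{equation}
Indeed, let $k\in[k_0,k_1]$ with $Y_k(p)\ge a_1$. As there are no jumps, we can increase the level $n_0+1$ times, by at most $b$ each time, losing at most $\eta$ in $Y(p)$ at each step. The values stay above $1-3\Delta$, so on $\mathcal B$ the levels never exceed $k_1$. One of these levels is regular. Thus there is a regular $k'\in(k,k_1]$ with $X_{k'}\ge Y_k(p)-\delta/4$.

Applied to a level with $Y_k(p)\ge1-\Delta$, this gives the existence of the $T_j$. If $X_{T_j}\ge a_j+\delta/2$, it applies to $k=T_j$ and contradicts the maximality of $T_j$. This proves (\ref{passage}).

3) {\it A one-step inequality.} Put
$$\Phi(y)=\frac{\delta^\vartheta y^{1-\vartheta}}{1-\vartheta},\qquad U^j_k=\delta+(a_{j+1}-X_k)^+\in[\delta,3].$$
Note that $0\le\Phi'\le1$ on $[\delta,\infty)$. Let $U=U^j_k$, and let $U'$ run over the corresponding values on the children of $Q_k$. By convexity their arithmetic mean is at least $U-Ck2^{-k}$. We claim that
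\begin{equation}\label{step}
2^{-d}\sum\Phi(U')\ge\Phi(U)-C\vartheta V_k-Ck2^{-k}.
\end{equation}
If some $U'\ge4^dU$, that term alone gives $2^{-d}\Phi(U')\ge\Phi(U)$. Otherwise $U'=U(1+y)$ with $-1\le y\le4^d$, and
$$\Phi(U')-\Phi(U)=\Phi'(U)\,U\int_0^y(1+s)^{-\vartheta}ds=\Phi'(U)\big(U'-U+O(\vartheta|U'-U|)\big).$$
This gives (\ref{step}). On a $\vartheta$-balanced tile, the same bound holds for the conditional expectation of $\Phi(U^j_{k-1})$.

4) Let $T'_{j+1}=T_{j+1}$ if it exists, and $T'_{j+1}=k_0$ otherwise. Consider
$$\Xi=\sum_{j<J,\ T_j\text{ exists}}\big(\Phi(U^j_{T'_{j+1}})-\Phi(U^j_{T_j})\big).$$
The time intervals occurring here do not overlap. By (\ref{step}), (\ref{bal}) and Lemma \ref{carleson}, we have $\E\,\Xi\ge-C\vartheta$ if $\eps$ is small and $k_0$ is large.

On the other hand, if $T_{j+1}$ exists, the term of index $j$ equals $\Phi(\delta)-\Phi(U^j_{T_j})\le0$. There is at most one other term, and it is at most $\Phi(3)\le6\delta^\vartheta$. On $\mathcal B\cap\mathcal G$, by (\ref{passage}), each of the $J-1$ terms is at most $\Phi(\delta)-\Phi(3\delta/2)\le-\delta/3$. Therefore
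$$\frac\Delta3\,\PP(\mathcal B\cap\mathcal G)\le6\delta^\vartheta+C\vartheta .$$
By the choice of $\vartheta$ and $\delta$, this gives $\PP(\mathcal B\cap\mathcal G)\le\Delta/2$.
\end{proof}

\section{\bf Large deviations for flat summation sequences}\label{s5}

Put $h^*=N^5\one$. The next statement says that the excess of $S_wf(x)$ is carried by boundedly many cells, whose total size is at most about $D_x(h^*)$.

\begin{prop}\label{structure}
Let $(\cW_N)$ be flat, $0<\eta<1$ and $D_0\ge1$. There is $M$ such that the following holds for large $N$. Let $w$ be a convex combination of elements of $\cW_N$ with $w\{|\el|>N^4\}\le\eta$, and let $D_x(h^*)\le D_0N$. Then there are at most $M$ cells $h^j\le2h^*$ such that
$$\sum_jW(h^j)\le D_x(h^*)+2\eta N,\qquad S_wf(x)\le\beta\,w\Big(\bigcup_jP(h^j)\Big)+(1+4\beta)\eta .$$
\end{prop}
\begin{proof}
We choose successively small numbers $\zeta$, $\tau$ and $\Delta\le\min(\eta,1/30)$. All the cells which we compare are below $h^*$, so the errors in Lemma \ref{D} are $O(\log N)$.

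1) {\it Macroscopic simple cells.} Take $b,k_0,\eps$ from Proposition \ref{propag}. By flatness we can choose $k_1$ so that $\cN(\cdot,\eps,2^{k_1})\le\eps$ on $\cW_N$, and
$$\gamma N\le2^{k_1}\le2^{-b-1}N$$
for some fixed $\gamma>0$. Apply Lemma \ref{rigid} with $r_0=2^{k_0}$, as (\ref{folner}) allows, and then Proposition \ref{propag}. Both conclusions pass to convex combinations, and so does (\ref{frost}).

We obtain a set $F\subset\Z^d\cap B(0,N^4)$ with
$$S_wf(x)\le\beta w(F)+(1+2\beta)\eta,$$
such that each $p\in F$ lies in a $3\Delta$-simple cell $h(p)$ of size between $\gamma N$ and $N$. Put $\kappa=\Delta\gamma N$.

2) {\it A lower bound on the sizes which does not depend on $\Delta$.} Go through $F$ in order of decreasing $W(h(p))$. Keep $h(p)$ if the kept family remains $\kappa$-free. The kept cells have total size at most $2D_0N$. Otherwise (D3), applied at the first moment this value is exceeded, would give $D(h^*)>D_0N$.

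If $h(p)$ is kept, put $g(p)=h(p)$ and $s(p)=W(h(p))$. If not, $h(p)$ forms a $\kappa$-circuit with some previously kept cells, each at least as large. In that case let $g(p)$ be the join of the circuit and $s(p)$ the total size of its kept cells. In both cases, using Lemma \ref{merge},
$$s(p)\le W(g(p))\le3s(p)\le6D_0N,\qquad H(g(p))\le14\Delta W(g(p)).$$
By (\ref{mod}), the ball $B(p,CW(g(p)))$ contains the base points of kept cells of total size $s(p)$.

Consider the points $p$ with $W(g(p))\le\zeta N$. By Vitali's lemma they are covered by the triples of a disjoint family of these balls. The radii of this family have sum at most $CD_0N$. By (\ref{frost}), these points have $w$-mass at most $\eta+C_\eta D_0\zeta^{1/2}$. We fix $\zeta$ so that this is at most $2\eta$, and discard them.

3) {\it A bounded number of cells.} Let $M_0=\lceil2D_0/\zeta\rceil$. Suppose that $M_0$ of the remaining points were at mutual distances larger than $CM_0D_0N$. Their cells $g(p)$ would be $N$-free, and (D3) would give $D(h^*)>D_0N$. Hence the remaining points lie in fewer than $M_0$ balls of radius $CM_0D_0N$.

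It follows that we can select at most $M_1=M_1(D_0,\zeta,\tau)$ of the cells $g(p)$, so that each remaining $g(p)$ is at most $g+\tau N\one$ for some selected $g$. In the selected family, replace a $\kappa$-circuit by its join as long as there is one. After at most $M_1$ steps we reach a $\kappa$-free family $(g^j)$ of cells of size at least $\zeta N$. By Lemma \ref{merge},
$$\sum_jH(g^j)\le C(M_1,D_0)\,\Delta N .$$
If $\Delta$ is small, (D3) gives $\sum W(g^j)\le D(h^*)+\eta N$. In particular there are at most $M=(D_0+1)/\zeta$ cells. The cells $h^j=g^j+\tau N\one$ contain all the remaining points, and they satisfy the proposition when $\tau=\eta/(M|\cS|)$.
\end{proof}

\begin{thm}\label{main}
Let $(A^\el)$ be a faithful, totally irreducible $\Z^d$-action, $d\ge2$, by automorphisms of $\T^m$. Let $f$ be real and continuous with mean zero. If $(w_N)$ is flat and $\rho_N(w_N)$ converges weakly to a probability measure $\rho$, then for $0<t<\beta$
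$$\lim_N\frac1N\log\mu(S_{w_N}f>t)=-I_\rho(t/\beta).$$
\end{thm}
\begin{proof}
The lower bound is Proposition \ref{lower}. For the upper bound, by (\ref{tail}) it suffices to prove the following. If $S_{w_N}f(x_N)>t$ along a subsequence, and $D_{x_N}(h^*)/N$ tends to a finite limit $s$, then $s\ge I_\rho(t/\beta)$.

Apply Proposition \ref{structure} to $x_N$. The sets $N^{-1}P(h^j)$ are bounded in number and in diameter. Along a further subsequence, each of them either leaves every compact set or converges in the Hausdorff metric to a compact set $E_j$. By weak convergence,
$$\rho\Big(\bigcup E_j\Big)\ge t/\beta-C\eta,\qquad\sum W(E_j)\le s+2\eta .$$
Let $\eta\to0$ and use Lemma \ref{cont}.
\end{proof}

{\it Summation over convex sets.} View the $\chi_i$ as vectors. They span $\R^d$ and have sum zero. By Minkowski's existence theorem \cite{Sc}, there is a polytope $\Pi$ whose facets have outer normals $\chi_i/|\chi_i|$ and areas $|\chi_i|$. We write $|E|$ for volume.

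\begin{cor}\label{wulff}
Let $w_N$ be uniform on $N\Omega\cap\Z^d$, where $\Omega$ is a convex body, and let $0<t<\beta$. Suppose that $\Omega$ contains a positive homothet of $\Pi$ of volume $t|\Omega|/\beta$, which is true for small $t$. Then
$$\lim_N\frac1N\log\mu(S_{w_N}f>t)=-d\,|\Pi|^{1-1/d}\big(t|\Omega|/\beta\big)^{1/d}.$$
\end{cor}
\begin{proof}
The number $W(E)/d$ is the mixed volume of $\Pi,\dots,\Pi$ and the convex hull of $E$. Minkowski's inequality \cite{Sc} gives $W(E)\ge d|\Pi|^{1-1/d}|E|^{1/d}$, with equality for positive homothets of $\Pi$. Moreover $\sum|E_j|^{1/d}\ge|\bigcup E_j|^{1/d}$.
\end{proof}

\begin{rem}
For a $\Z^2$-action on $\T^3$, $\Pi$ is a triangle of area $\mathcal R/2$, where $\mathcal R=|\det(\chi_1,\chi_2)|$ is the regulator of the group of units $A^\el$. For averages over a square of side $N$ and small $t$, the probability is therefore
$$\exp\big(-N\sqrt{2\mathcal R\,t/\beta}+o(N)\big).$$
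In particular the rate is not convex.
\end{rem}

\section{\bf Random walks in algebraic sceneries}\label{s6}

Now $d=2$, the action and $f$ are as in Theorem \ref{main}, and the walk is that of Subsection \ref{rw}. We write $S^\omega_nf=\sum_{k<n}f\circ A^{Z_k(\omega)}$. Let $(B_s)$ be a planar Brownian motion with covariance $\Sigma$.

\subsection{\bf Quenched deviations}

\begin{thm}\label{quenched}
Let $\rho=\int_0^1\delta_{B_s}\,ds$. For $0<t<\beta$,
$$-\frac1{\sqrt n}\log\mu(S_n^\omega f>tn)\ \Longrightarrow\ I_\rho(t/\beta)\quad\text{in distribution.}$$
\end{thm}
\begin{proof}
Put $N=\sqrt n$. By Donsker's theorem $\rho_N(L_n)$ converges in law to $\rho$. By Skorokhod's representation we may assume that it converges almost surely; the weight $L_n$ is recovered from $\rho_N(L_n)$.

Take $(\cW_N)$ from Lemma \ref{rwflat}. Almost surely, Theorem \ref{main} applies along the sequence of those $n$ for which $L_n\in\cW_N$. For each $n$ this event has probability at least $1-\delta$. As $\delta$ is arbitrary, the convergence holds in probability on the new space.
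\end{proof}

\begin{rem}
The limit is almost surely positive. Indeed a coordinate of $B$ has bounded local time, so $\rho(E)\le C\,\mathrm{diam}\,E$ with a random $C$. The limit is also at most $W(B[0,1])$, which is arbitrarily small with positive probability. It is therefore not constant, and there is no deterministic quenched rate.
\end{rem}

\subsection{\bf Annealed deviations}

\

For $\varphi\in H^1(\R^2)$ with $\|\varphi\|_2=1$, put $\cE(\varphi)=\frac12\int\langle\Sigma\nabla\varphi,\nabla\varphi\rangle$. It is a convex function of the density $\varphi^2$. For $0<a<1$ define
$$J(a)=\inf_\varphi\big\{\cE(\varphi)+I_{\varphi^2}(a)\big\}.$$

\begin{thm}\label{annealed}
If the steps of the walk are bounded and $0<t<\beta$, then
$$\lim_nn^{-1/3}\log(\PP\times\mu)(S^\omega_nf>tn)=-J(t/\beta),\qquad 0<J(t/\beta)<\infty .$$
\end{thm}
\begin{proof}
Put $N=n^{1/3}$ and $a=t/\beta$.

1) {\it The function $J$.} It is clearly finite. If $E=\bigcup E_j$ has $\varphi^2$-mass at least $a$, Ladyzhenskaya's inequality gives
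$$a\le|E|^{1/2}\|\varphi\|_4^2\le C\,\cE(\varphi)^{1/2}\sum W(E_j).$$
So $J(a)>0$. Next take a competitor for $J(a-\eta)$. Add a disc of radius $\delta$ to the sets, and mix $\varphi^2$ with a proportion $\eta/(1-a)$ of a smooth density on this disc. This gives
$$J(a)\le J(a-\eta)+C\delta+C\eta\,\delta^{-2}/(1-a).$$
Hence $J$ is left continuous.

2) {\it Lower bound.} By density and Lemma \ref{cont}, we may restrict the infimum to smooth positive $\varphi$ equal to a multiple of $e^{-|p|^2}$ near infinity. Fix such a $\varphi$ and $\delta>0$. By Proposition \ref{lower}, there is a weak neighbourhood $\mathcal O$ of $\varphi^2$ such that, for large $N$,
$$\rho_N(w)\in\mathcal O\quad\text{implies}\quad\mu(S_wf>t)\ge e^{-N(I_{\varphi^2}(a)+\delta)}.$$

Let $\mathcal O'$ be a smaller convex open neighbourhood. We use the Donsker--Varadhan lower bound \cite{DV} in the following form, obtained by tilting to the diffusion with drift $\Sigma\nabla\varphi/\varphi$. For $T$ large and any starting point in the closed unit disc,
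$$\PP\Big(\frac1T\int_0^T\delta_{B_s}ds\in\mathcal O',\ |B_T|<1\Big)\ge e^{-T(\cE(\varphi)+\delta)}.$$
Donsker's theorem transfers this to blocks of $\lfloor TN^2\rfloor$ steps. By the Markov property and convexity, $\PP(\rho_N(L_n)\in\mathcal O)\ge e^{-N(\cE(\varphi)+2\delta)}$ for large $N$. The lower bound follows.

3) {\it Time spent in a set.} Fix $\delta,\eta,\Theta>0$. For $E\subset\R^2$ let $E^\delta$ be its closed $\delta$-neighbourhood and $V=(1-\mathrm{dist}(\cdot,E)/\delta)^+$. For $0\le\theta\le\Theta$ put
$$\Lambda(\theta)=\sup_\varphi\Big\{\theta\int V\varphi^2-\cE(\varphi)\Big\}\ge0 .$$
For $T\ge1$ and any starting point, the Feynman--Kac formula gives
$$\E\exp\Big(\theta\int_0^TV(B_s)ds\Big)\le C_\Theta Te^{T\Lambda(\theta)}.$$
To see this, discard the paths with $|B_T-B_0|>C_\Theta T$ and use the $L^2$ norm of the semigroup after time $1$.

These functionals of the path are uniformly bounded and uniformly Lipschitz. So Donsker's theorem applies uniformly in $E$, $\theta$ and the starting point. Using blocks of $\lfloor TN^2\rfloor$ steps and letting $T\to\infty$, we get
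$$\E\exp\Big(\theta N\int V\,d\rho_N(L_n)\Big)\le e^{N(\Lambda(\theta)+o(1))}.$$
By the minimax theorem,
$$\max_{0\le\theta\le\Theta}(\theta a'-\Lambda(\theta))=\inf_\varphi\Big\{\cE(\varphi)+\Theta\Big(a'-\int V\varphi^2\Big)^+\Big\}.$$
So Chebyshev's inequality gives, uniformly in $E$,
\begin{equation}\label{time}
\frac1N\log\PP\big(L_n(NE)\ge a'\big)\le-\min\Big(\Theta\eta,\ \inf\Big\{\cE(\varphi):\int_{E^\delta}\varphi^2\ge a'-\eta\Big\}\Big)+o(1).
\end{equation}

4) {\it Upper bound.} Fix a small $\eta$, and put $D_0=J(a)+1$ and $\Theta=D_0/\eta$. Cut the time interval into about $N$ blocks of length $\lfloor N^2\rfloor$. Their normalized local times are translates of independent copies of $L_{\lfloor N^2\rfloor}$.

Take $(\cW_N)$ from Lemma \ref{rwflat}, with a small enough failure probability. Then, except with probability $e^{-D_0N}$, at most $\eta N$ blocks fall outside $\cW_N$. In that case $L_n$ is within $C\eta$ in total variation of a convex combination of elements of $\cW_N$, supported in $B(0,CN^3)$. By (\ref{tail}) we may also assume that $D_x(h^*)\le D_0N$.

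If now $S_n^\omega f(x)>tn$, Proposition \ref{structure} provides at most $M$ cells, which we round up to integer ones, such that
$$D_x(h^*)\ge\sum W(h^j)-3\eta N,\qquad L_n\Big(\bigcup P(h^j)\Big)\ge a':=a-C\eta .$$
The number of possible families is polynomial in $N$. For a given family, the first event depends only on $x$ and the second only on $\omega$. We bound them by (\ref{tail}) and by (\ref{time}), with $E=N^{-1}\bigcup P(h^j)$.

The set $E^\delta$ is a union of compact sets whose values of $W$ add up to at most $N^{-1}\sum W(h^j)+CM\delta$. So the product of the two probabilities is at most
$$\exp\Big(-N\big(\min(D_0,\ J(a'-\eta)-CM\delta)-3\eta-o(1)\big)\Big).$$
Let $N\to\infty$, then $\delta\to0$, then $\eta\to0$, and use the left continuity of $J$.
\end{proof}

\end{document}
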